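# Riesz energy with an external field: when do finitely many charges lie on a sphere?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-point Riesz energies with an external field whose equilibrium measure is supported on a sphere. For the logarithmic kernel we prove that this dimension reduction is exact: for every $N$, every minimizing configuration lies on the sphere. This yields Mahler's discriminant inequality in all dimensions and Mordell's in dimensions four and higher. For power-law fields we determine when all local minimizers are spherical, and we show that exactness fails for the other Riesz kernels. At positive temperature the charges form a Gaussian shell with Poisson extremes. In particular, the joint spectral radius of five or more random commuting Hermitian matrices has Gumbel fluctuations. The main tool is a random retraction onto the sphere that preserves the logarithmic energy in expectation.

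## 1. Introduction

### 1.1. Background

Let $d\ge2$ and $-2<s<d$. The Riesz kernel on $\mathbb R^d$ is $K_s(x)=|x|^{-s}/s$ for $s\ne0$, and $K_0(x)=-\log|x|$. Given a continuous external field $V:\mathbb R^d\to\mathbb R$, the *equilibrium measure* $\mu_{\rm eq}$ minimizes
$$\iint\big(K_s(x-y)+V(x)+V(y)\big)\,d\mu(x)\,d\mu(y)$$
over probability measures. It is the large $N$ limit of the empirical measures of *Fekete configurations*, which are the minimizers of
$$E_N(x_1,\dots,x_N)=\sum_{i\ne j}\big(K_s(x_i-x_j)+V(x_i)+V(x_j)\big).$$
For $s=0$ we assume that $V(x)-\log|x|\to+\infty$ as $|x|\to\infty$. For $s\neq0$ we only use the power-law fields below. In both cases $\mu_{\rm eq}$ is unique and compactly supported, and the above convergence is classical; see [BHS, Chapter 4] and [CSW].

Write $U^\mu=K_s*\mu$. The Frostman conditions characterize $\mu_{\rm eq}$ by the existence of a constant $C_V$ such that
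$$\zeta:=U^{\mu_{\rm eq}}+V-C_V\ge0\ \text{ on }\mathbb R^d,\qquad \zeta=0\ \text{ on }\operatorname{supp}\mu_{\rm eq}.\tag{1.1}$$
For $s\le d-2$ these hold everywhere, not just quasi-everywhere, because $V$ is continuous and $U^{\mu_{\rm eq}}$ is superharmonic.

Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^{d-1}$. For $s<d-1$ and $\alpha>\max\{0,-s\}$, put
$$c_{s,d}=\iint|x-y|^{-s}d\sigma(x)\,d\sigma(y)=\frac{\Gamma(\frac d2)\Gamma(d-s-1)}{\Gamma(\frac{d-s}2)\Gamma(d-\frac s2-1)},\qquad V_\alpha(x)=\frac{c_{s,d}}{2\alpha}|x|^\alpha .$$
Other positive multiples of $|x|^\alpha$ reduce to $V_\alpha$ by a dilation. Chafaï, Matzke, Saff, Vu and Womersley determined when the support is a sphere.

**Theorem A** ([CMSVW, Theorems 1.1 and 1.2]). *Let $V=V_\alpha$. The support of $\mu_{\rm eq}$ is a sphere if and only if $s<d-3$ and*
$$\alpha\ge\alpha_{s,d}:=\max\Big\{\frac{s\,c_{s,d}}{2-2c_{s,d}},\ 2-\frac{(s+2)(d-s-4)}{2(d-s-3)}\Big\},$$
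*and then $\mu_{\rm eq}=\sigma$. For $s=0$, the first term is read as $1/(\psi(d-1)-\psi(d/2))$, where $\psi$ is the digamma function.*

One has $\alpha_{s,d}>\max\{0,-s\}$. Moreover $\alpha_{0,4}=2$, and $1<\alpha_{0,d}<2$ for $d\ge5$.

Theorem A describes infinitely many charges. We ask what remains of it for finitely many.

### 1.2. Main results

Our main result is that, for the logarithmic kernel, no limit is needed. The field need not be radial or smooth, and $\zeta$ may vanish outside the support.

**Theorem 1.1 (Exact dimension reduction).** *Let $s=0$, and suppose that $\operatorname{supp}\mu_{\rm eq}$ is a round sphere $S\subset\mathbb R^d$ of dimension $m$, with $1\le m\le d-1$. For every $N\ge2$ and all distinct $x_1,\dots,x_N\in\mathbb R^d$,*
$$E_N(x_1,\dots,x_N)\ \ge\ \min_{S^N}E_N+2(N-1)\sum_{i=1}^N\zeta(x_i),\tag{1.2}$$
*and the inequality is strict unless all the points lie on $S$. In particular, every Fekete configuration lies on $S$.*

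For radial fields the converse follows from the convergence of empirical measures. If, for infinitely many $N$, some Fekete configuration lies on a sphere centered at the origin, then $\mu_{\rm eq}$ is supported on a sphere. Thus, for radial fields, the discrete and continuous problems have *the same threshold*.

When $\mu_{\rm eq}=\sigma$ and $V$ is radial, the Fekete configurations in $\mathbb R^d$ are exactly the classical logarithmic Fekete points of $\mathbb S^{d-1}$. For example, by the results of Cohn and Kumar [CK], the 600-cell and the minimal vectors of the $E_8$ and Leech lattices are ground states in the harmonic traps of $\mathbb R^4$, $\mathbb R^8$ and $\mathbb R^{24}$.

To state a second consequence, let
$$\Delta_N=\max_{y_i\in\mathbb S^{d-1}}\prod_{i\ne j}|y_i-y_j|,\qquad \log M(x)=\int\log|x-y|\,d\sigma(y)-\iint\log|y-y'|\,d\sigma(y)\,d\sigma(y').$$

**Corollary 1.2 (Discriminant inequalities).** *Let $N\geq 2$ and $x_1,\dots,x_N\in\mathbb R^d$.*

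*(a) For every $d\ge2$,*
$$\prod_{i\ne j}|x_i-x_j|\le\Delta_N\prod_iM(x_i)^{2N-2}.$$

*(b) For $d\ge4$ and $\alpha\ge\alpha_{0,d}$, in particular for $\alpha=2$,*
$$\prod_{i\ne j}|x_i-x_j|\le\Delta_N\Big(\frac1N\sum_i|x_i|^\alpha\Big)^{N(N-1)/\alpha},$$
*and equality forces $|x_1|=\dots=|x_N|$. If $d\le3$ or $0<\alpha<\alpha_{0,d}$, this inequality fails for all large $N$.*

In the plane, $\Delta_N=N^N$ and $M(x)=\max\{1,|x|\}$, so (a) is Mahler's inequality [Mah]. The planar case of (b) with $\alpha=2$ was considered by Mordell [Mor]. It fails for $N=6$, as a pentagon with its center shows; see [Wan] for $N=5$. By (b), it holds for all $N$ exactly when $d\ge4$.

Local minimizers have a threshold of their own.

**Theorem 1.3 (Local minimizers).** *Let $s=0$ and $V=V_\alpha$. If $d\ge4$ and $\alpha\ge2$, then for every $N\ge2$, every local minimizer of $E_N$ lies on $\mathbb S^{d-1}$. If $d\le3$ or $\alpha<2$, then for some $N$ there is a local minimizer lying on no sphere centered at the origin.*

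The logarithmic kernel is the only one for which the reduction is exact. For the others it holds approximately.

**Theorem 1.4 (The case $s\ne0$).** *Let $-2<s<d-3$ with $s\ne0$, and let $V=V_\alpha$ with $\alpha\ge\alpha_{s,d}$.*

*(i) For no $N\ge2$ does a Fekete configuration lie on $\operatorname{supp}\mu_{\rm eq}=\mathbb S^{d-1}$.*

*(ii) If $\alpha>\alpha_{s,d}$, then there is $C=C(s,d,\alpha)$ such that every Fekete configuration satisfies*
$$\max_i|x_i|-\min_i|x_i|\le CN^{-\vartheta},\qquad\vartheta=\min\Big\{1,\frac2{s+2}\Big\}.$$

For $d\ge3$ this thickness is much smaller than the natural spacing $N^{-1/(d-1)}$. We do not claim that $\vartheta$ is optimal.

We next consider positive temperature. Let $\gamma$ be the standard Gaussian law on $\mathbb R$, and put
$$b_N=\sqrt{2\log N}-\frac{\log(4\pi\log N)}{2\sqrt{2\log N}}.$$

**Theorem 1.5 (Gaussian shell).** *Let $s=0$, $d\ge4$, $\beta>0$, and $V=V_\alpha$ with $\alpha>\alpha_{0,d}$. Let $(x_1,\dots,x_N)$ have density proportional to $\exp(-\frac\beta2E_N)$, and set*
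$$Z_i=\sqrt{\beta\kappa N}\,(|x_i|-1),\qquad\kappa=\frac\alpha2-\frac{d-2}{2(d-3)}.$$
*As $N\to\infty$ the following hold.*

*(i) For each fixed $k$, the law of $(Z_1,\dots,Z_k)$ tends to $\gamma^{\otimes k}$.*

*(ii) If $B_N\subset\mathbb R$ are Borel sets with $N\gamma(B_N)\to\lambda<\infty$, then $\#\{i:Z_i\in B_N\}$ tends in law to a Poisson variable of mean $\lambda$.*

*In particular, $\mathbb P\big(\sqrt{2\log N}\,(\max_iZ_i-b_N)\le u\big)\to\exp(-e^{-u})$, and the same holds for $-\min_iZ_i$.*

McCarthy [McC] showed that the joint eigenvalues $\lambda_1,\dots,\lambda_N\in\mathbb R^d$ of a Gaussian $d$-tuple of commuting $N\times N$ Hermitian matrices have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_ie^{-|\lambda_i|^2/2}$. This is the case $\alpha=\beta=2$, with $\lambda_i=\sqrt{N-1}\,x_i$. Theorem 1.5 therefore gives the following.

**Corollary 1.6 (Commuting random matrices).** *For $d\ge5$, the variable $|\lambda_1|-\sqrt N$ is asymptotically centered Gaussian with variance $\frac{d-3}{d-4}$. Moreover*
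$$\max_i|\lambda_i|=\sqrt N+\sqrt{\frac{d-3}{d-4}}\Big(b_N+\frac{G_N}{\sqrt{2\log N}}\Big),$$
*where $G_N$ tends in law to a standard Gumbel variable.*

The critical case $\alpha=\alpha_{0,d}$, which includes four commuting matrices, is covered by Theorem 1.1 but remains open at positive temperature.

### 1.3. Connection to other works

For the planar logarithmic kernel, Fekete points lie in $\{\zeta=0\}$ [ST, Theorem III.1.2]. Petrache and Serfaty [PS] proved a corresponding confinement result for $s\geq d-2$. These results rest on the maximum principle, which fails for $s<d-2$, and Theorem 1.4(i) shows that confinement to the support can fail with it. For the logarithmic kernel, the random retraction of Section 2.2 takes its place.

Dimension reduction for measures is studied in [BCLR, CSW, CMSVW, FM]. Kryvonos and Matzke [KM] treat measures and point configurations on polytopes, where the confinement is a hard constraint. For external fields, the finite-$N$ evidence known to us is numerical: local minimization with $10^4$ points in [CSW], and Monte Carlo simulation in [FO].

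The spherical eigenvalue distribution of commuting matrices appears in physics [BCV, FO], and it was established as a limit law in [McC]. McCarthy asks there for an analogue of the Tracy–Widom law. He phrases the question for the largest of the $d$ operator norms, which we do not treat, and he also mentions the joint spectral radius. Corollary 1.6 answers it for the latter when $d\ge5$. For $d=2$, the Gumbel law is due to Rider [Rid]; see also [CP].

Several ingredients are borrowed.

- The radial logarithmic force on a sphere is independent of the configuration [DLT]. This explains why exactness is possible when $s=0$.
- Averaging energies over random linear projections is classical [Mat].
- Traces of the Hessian are used to control dimension in [BCLR], and Hessian tests of this kind are familiar for central configurations [Moe].
- The first step of Section 2.6 is the usual splitting of the energy, as in [PS]. The last is Chen's characterization of the Poisson law.

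## 2. Proofs

Section 2.1 collects two differential identities. Sections 2.2 and 2.3 construct the retraction and prove Theorem 1.1; they do not use these identities. The remaining sections can be read independently of one another.

### 2.1. Notation for proofs

We write $n=N-1$, $H=E_N/2$, $\rho_i=|x_i|^2$, $\theta_i=x_i/|x_i|$ and $q_{ij}=|x_i-x_j|^2$. Since $2x_i\cdot(x_i-x_j)=q_{ij}+\rho_i-\rho_j$,
$$x_i\cdot\nabla_{x_i}H=n\,x_i\cdot\nabla V(x_i)-\frac12\sum_{j\ne i}q_{ij}^{-s/2}-\frac12\sum_{j\ne i}\frac{\rho_i-\rho_j}{q_{ij}^{1+s/2}}.\tag{2.1}$$

As a function of $\theta_i\in\mathbb S^{d-1}$, the quantity $q=q_{ij}$ satisfies
$$\Delta q=(d-1)(\rho_i+\rho_j-q),\qquad|\nabla q|^2=4\rho_i\rho_j-(\rho_i+\rho_j-q)^2 .$$
Hence, for radial $V$,
$$\Delta_{\theta_i}H=\sum_{j\ne i}\Big[\frac{2d-4-s}{4\,q_{ij}^{s/2}}-\frac{(d-3-s)(\rho_i+\rho_j)}{2\,q_{ij}^{1+s/2}}-\frac{(s+2)(\rho_i-\rho_j)^2}{4\,q_{ij}^{2+s/2}}\Big].\tag{2.2}$$

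For $s<d-3$ we put
$$D=c_{s+2,d}=\frac{2d-4-s}{4(d-3-s)}\,c_{s,d},\qquad\kappa=\frac{2\alpha+s}4\,c_{s,d}-D .$$
For $s=0$ this is the constant $\kappa$ of Theorem 1.5.

**Lemma 2.1.** *If $V=V_\alpha$ with $\alpha>\alpha_{s,d}$, then $\kappa>0$ and, for some $c>0$,*
$$\zeta(x)\ge c\,(|x|-1)^2(1+|x|)^{\alpha-2}.$$

*Proof.* The number $2\kappa/c_{s,d}$ equals $\alpha$ minus the second term in the maximum defining $\alpha_{s,d}$, so $\kappa>0$.

By Theorem A, the function $\zeta$ belonging to the exponent $\alpha_{s,d}$ is nonnegative. Subtracting it gives
$$\zeta(x)\ge\frac{c_{s,d}}2\int_0^{\log|x|}\big(e^{\alpha t}-e^{\alpha_{s,d}t}\big)\,dt.$$
The right side is positive for $|x|\ne1$, including $x=0$. It has order $(|x|-1)^2$ near the sphere and order $|x|^\alpha$ at infinity. ∎

### 2.2. A random retraction

The idea is to move all the charges to the sphere with one common random map. We begin with the flat case.

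Let $P\subset\mathbb R^d$ be an affine subspace of dimension $m$, with $1\le m\le d-1$. Choose Euclidean coordinates $(y,z)\in\mathbb R^m\times\mathbb R^{d-m}$ in which $P=\{z=0\}$. Let $\xi\in\mathbb R^m$ and $\Xi\in\mathbb R^{m\times(d-m)}$ have independent standard Gaussian entries. Define a random oblique projection onto $P$ by
$$A(y,z)=\Big(y+\frac{\Xi z}{|\xi|},\,0\Big).$$

**Lemma 2.2.** *For $w\ne w'$, the variable $\log|Aw-Aw'|$ is integrable, with mean $\log|w-w'|$.*

*Proof.* Write $w-w'=(y,z)$. The vector $\Xi z$ is independent of $\xi$ and has the law of $|z|\xi'$, where $\xi'$ is an independent copy of $\xi$. So $|\xi|\,|Aw-Aw'|$ has the law of $\big|\,|\xi|y+|z|\xi'\big|$.

The law of $\big|v+|z|\xi'\big|$ depends on $v$ only through $|v|$. Conditioning on $\xi$, we may therefore replace $|\xi|y$ by $|y|\xi$. Finally, $|y|\xi+|z|\xi'$ has the law of $|w-w'|\,\xi$.

Thus $\log|\xi|+\log|Aw-Aw'|$ has the law of $\log|\xi|+\log|w-w'|$. Since $\log|\xi|$ is integrable, the claim follows. ∎

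**Proposition 2.3 (Random retraction).** *Let $S\subset\mathbb R^d$ be a round sphere of dimension $m$, with $1\le m\le d-1$, and let $p\in S$. There are a random map $\Pi:\mathbb R^d\setminus\{p\}\to S\setminus\{p\}$ and a function $\phi:\mathbb R^d\setminus\{p\}\to\mathbb R$ with the following properties.*

*(a) If $x\in S$, then $\Pi x=x$ and $\phi(x)=0$.*

*(b) If $x\ne y$, then $\mathbb E\log|\Pi x-\Pi y|=\log|x-y|-\phi(x)-\phi(y)$.*

*(c) If $x\notin S$, then $\mathbb P(|\Pi x-\Pi y|<\varepsilon)>0$ for all $y$ and all $\varepsilon>0$.*

*Proof.* The inversion $Jx=p+(x-p)/|x-p|^2$ is an involution of $\mathbb R^d\setminus\{p\}$ satisfying
$$|Jx-Jy|=\frac{|x-y|}{|x-p|\,|y-p|}.\tag{2.3}$$
It maps $S\setminus\{p\}$ onto an affine subspace $P$ of dimension $m$, and $p\notin P$. Let $A$ be the above projection onto $P$, and set
$$\Pi=J\circ A\circ J,\qquad\phi(x)=\log|x-p|-\mathbb E\log|\Pi x-p|.$$
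The expectation is finite. Indeed $|\Pi x-p|^{-1}=|AJx-p|$, which is bounded below by $\operatorname{dist}(p,P)$ and above by $C_x(1+\|\Xi\|/|\xi|)$.

Property (a) holds because $A$ fixes $P$.

By (2.3),
$$|\Pi x-\Pi y|=|AJx-AJy|\,|\Pi x-p|\,|\Pi y-p|.$$
Take logarithms and expectations. Lemma 2.2 and (2.3) then give (b).

For (c), let $z\ne0$ and $z'$ be the components of $Jx$ and $Jy$ normal to $P$. If $z\ne z'$, then $AJx-AJy$ has a positive density on $\mathbb R^m$, and the claim follows since $J$ is Lipschitz on $P$. If $z=z'$, then with positive probability $AJx$ and $AJy$ are both as large as we please, so that $\Pi x$ and $\Pi y$ are both close to $p$. ∎

### 2.3. Proof of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Choose $p\in S$ different from all the $x_i$, and let $\Pi$ and $\phi$ be as in Proposition 2.3. Write $U=U^{\mu_{\rm eq}}$.

The measure $\mu_{\rm eq}$ is carried by $S$ and has no atoms. Integrate (b) against $d\mu_{\rm eq}(y)$ and use (a). Since $\log|\Pi x-y|$ is bounded above for $y\in S$, we may exchange the integrals, and we get
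$$\mathbb E\,U(\Pi x)=U(x)+\phi(x).$$
By (1.1), $V=C_V-U$ on $S$. Hence
$$\mathbb E\,V(\Pi x)=C_V-U(x)-\phi(x)=V(x)-\zeta(x)-\phi(x).$$
Combine this with (b). In each pair the terms involving $\phi$ cancel, and we obtain the identity
$$\mathbb E\,E_N(\Pi x_1,\dots,\Pi x_N)=E_N(x_1,\dots,x_N)-2(N-1)\sum_i\zeta(x_i).\tag{2.4}$$
The left side is at least $\min_{S^N}E_N$. This proves (1.2).

Suppose that equality holds in (1.2). Then $E_N(\Pi x_1,\dots,\Pi x_N)$ is almost surely equal to this minimum. On $S^N$ we have $E_N(y_1,\dots,y_N)\ge-2\log|y_i-y_j|-C$ for each pair $i\ne j$. So the distances $|\Pi x_i-\Pi x_j|$ are almost surely bounded below by a positive constant. By (c), every $x_i$ lies on $S$.

Since $\zeta\ge0$, a Fekete configuration gives equality in (1.2), and so it lies on $S$. ∎

*Proof of Corollary 1.2.* We may assume that the points are distinct.

For (a), take $V=\log M+\operatorname{dist}(\cdot,\mathbb S^{d-1})$. The Frostman conditions hold for $\sigma$, with $\zeta=\operatorname{dist}(\cdot,\mathbb S^{d-1})$. Inequality (1.2) is then (a).

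For (b), rescale so that $\sum_i|x_i|^\alpha=N$. The field $V_\alpha$ then contributes the same amount to $E_N$ as it does for points on $\mathbb S^{d-1}$. The inequality and its equality case follow from Theorems A and 1.1.

Conversely, suppose that the inequality in (b) holds for some $N$. Take $V=V_\alpha$ and $R^\alpha=\frac1N\sum_i|x_i|^\alpha$. Then
$$E_N\ge-\log\Delta_N+N(N-1)\Big(\frac{R^\alpha}\alpha-\log R\Big).$$
The right side is smallest at $R=1$, so some Fekete configuration lies on $\mathbb S^{d-1}$. If this happens for infinitely many $N$, then $\mu_{\rm eq}=\sigma$. Theorem A then forces $d\ge4$ and $\alpha\ge\alpha_{0,d}$. ∎

### 2.4. Proof of Theorem 1.3

Let $d\ge4$ and $k=\alpha/2\ge1$, and consider a local minimizer. Its points are distinct. Put $y_{ij}=(\rho_i-\rho_j)/q_{ij}$. By (2.1),
$$\sum_{j\ne i}y_{ij}=n(\rho_i^k-1).\tag{2.5}$$

*An upper bound on the radii.* For $x_i\ne0$, the inequality $\Delta_{\theta_i}H\ge0$ and (2.2) give
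$$\sum_{j\ne i}\Big[(d-3)\frac{\rho_i+\rho_j}{q_{ij}}+y_{ij}^2\Big]\le(d-2)n.$$
Each bracket is at least $(d-3)y_{ij}+2y_{ij}-1$, so $\sum_jy_{ij}\le n$. By (2.5) and convexity,
$$\rho_i\le2^{1/k}\le1+1/k .$$

*A collective variation.* Put $u_i=\rho_i-1$, and define
$$\Phi(e)=H(x_1+u_1e,\dots,x_N+u_Ne),\qquad e\in\mathbb R^d.$$
We have $\Delta\log|x|=(d-2)|x|^{-2}$ and $\Delta V_\alpha(x_i)=(k-1+\frac d2)\rho_i^{k-1}$. By (2.5),
$$\sum_{i<j}\frac{(u_i-u_j)^2}{q_{ij}}=\sum_iu_i\sum_{j\ne i}y_{ij}=n\sum_iu_i(\rho_i^k-1).$$
Let $f(\rho)=2(\rho^k-1)-(k+1)\rho^{k-1}(\rho-1)$. Then
$$\begin{aligned}0\le\frac{\Delta\Phi(0)}n&=\sum_i\Big[\Big(k-1+\frac d2\Big)\rho_i^{k-1}u_i^2-(d-2)u_i(\rho_i^k-1)\Big]\\&=-\sum_i\Big[\frac{(d-4)k}2\rho_i^{k-1}u_i^2+\frac{d-2}2\,u_if(\rho_i)\Big].\end{aligned}\tag{2.6}$$

Now $f(1)=0$ and $f'(\rho)=(k-1)\rho^{k-2}(k+1-k\rho)$. If $k>1$, then $f$ is strictly increasing on $[0,1+1/k]$, so $u_if(\rho_i)>0$ whenever $u_i\ne0$. If $k=1$, then $f\equiv0$. Thus (2.6) forces all $u_i=0$, except possibly when $d=4$ and $k=1$.

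In that case (2.6) gives $\Delta\Phi(0)=0$. The function $\Phi$ is biharmonic near $0$, because $V$ is quadratic and $\log|x|$ is biharmonic on $\mathbb R^4\setminus\{0\}$. Its mean over a small sphere $|e|=\varepsilon$ is therefore
$$\Phi(0)+\frac{\varepsilon^2}8\Delta\Phi(0)=\Phi(0).$$
As $0$ is a local minimum, $\Phi$ is constant near $0$. It is real analytic outside a finite set, so it is constant there. But $\Phi(e)\to\infty$ as $|e|\to\infty$ unless all $u_i=0$. This proves the first assertion.

*Sharpness.* If $d\le3$ or $\alpha<\alpha_{0,d}$, then by Theorem A the Fekete configurations themselves are counterexamples for large $N$. It remains to treat $1<\alpha<2$.

Take $N=3$. When $x_3=0$ and $x_i=e^{t_i}\theta_i$ for $i=1,2$,
$$H=\sum_{i=1}^2\Big(\frac{e^{\alpha t_i}}\alpha-\frac32t_i\Big)-\frac12\log\big(2\cosh(t_1-t_2)-2\theta_1\cdot\theta_2\big).$$
The antipodal pairs with $e^{\alpha t_i}=3/2$ are critical points of this function. Let $H_*$ be its value there. They are nondegenerate minima modulo rotations: the mixed derivatives vanish, the angular Hessian is positive transversally to the rotations, and the radial Hessian is
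$$\tfrac32\alpha(\dot t_1^2+\dot t_2^2)-\tfrac14(\dot t_1-\dot t_2)^2>0.$$
The force that such a pair exerts at the origin vanishes. So if $(x_1,x_2)$ is at a small distance $\delta$ from these pairs and $|x_3|$ is small, then
$$H\ge H_*+c\delta^2-C\delta|x_3|-C|x_3|^2+|x_3|^\alpha/\alpha\ge H_*,$$
because $\alpha<2$. The pair together with the origin is thus a local minimizer. ∎

### 2.5. Proof of Theorem 1.4

(i) Suppose that a Fekete configuration lies on $\mathbb S^{d-1}$. Differentiating $E_N$ along dilations gives
$$\sum_{i\ne j}q_{ij}^{-s/2}=N(N-1)c_{s,d}.$$
As $s\ne0$, the minimum of $E_N$ on $(\mathbb S^{d-1})^N$ then equals its mean under $\sigma^{\otimes N}$. This is impossible, since $E_N$ is not constant there.

(ii) Consider a sequence of Fekete configurations. All $o(1)$ terms below are uniform in $i$. The point $x_i$ minimizes
$$e_i(y)=\sum_{j\ne i}K_s(y-x_j)+nV(y).$$

*Step 1: localization.* We have
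$$e_i(x_i)\le\int e_i\,d\sigma=\sum_{j\ne i}U^\sigma(x_j)+n\int V\,d\sigma.$$
Applied to a point of largest modulus, this shows that the configurations are uniformly bounded, since $\alpha>\max\{0,-s\}$.

Their empirical measures tend to $\sigma$. By lower semicontinuity, the same inequality gives $\zeta(y)\le0$ at every limit $y$ of points $x_i$. By Lemma 2.1, $\rho_i=1+o(1)$. The upper bound and lower semicontinuity together also give
$$\frac1n\sum_{j\ne i}q_{ij}^{-s/2}=c_{s,d}+o(1).\tag{2.7}$$

*Step 2: the energies of the points are almost equal.* The kernel $K_s$ is superharmonic, and $V$ is smooth near $\mathbb S^{d-1}$. So the mean of $e_i$ over a small sphere $|y-x_i|=\delta$ is at most $e_i(x_i)+Cn\delta^2$.

If $s<0$ and $x_i=x_j$ for some $j\neq i$, this bound improves by $\delta^{|s|}/|s|$, which contradicts minimality for small $\delta$. Hence the points are distinct.

Next,
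$$e_j(x_j)\le e_j(y)=e_i(y)+K_s(y-x_i)-K_s(y-x_j),$$
and $-K_s$ is bounded above on bounded sets. Averaging over the sphere with $\delta=n^{-\vartheta/2}$ yields
$$|e_j(x_j)-e_i(x_i)|\le Cn^{1-\vartheta}.\tag{2.8}$$

*Step 3: the radial equation.* Put $w_{ij}=q_{ij}^{-1-s/2}$ and $h(\rho)=c_{s,d}(1+\frac s{2\alpha})\rho^{\alpha/2}$, so that $h'(1)=\kappa+D$. Since $\sum_{j\neq i}q_{ij}^{-s/2}=s\,(e_i(x_i)-nV(x_i))$, identity (2.1) becomes
$$nh(\rho_i)-\sum_{j\ne i}(\rho_i-\rho_j)w_{ij}=s\,e_i(x_i).$$
Let $u_i=\rho_i-\frac1N\sum_j\rho_j$ and $\|u\|=\max_i|u_i|$. Subtract the average over $i$ and use (2.8):
$$(\kappa+D)u_i-\frac1n\sum_{j\ne i}(u_i-u_j)w_{ij}=o(\|u\|)+O(n^{-\vartheta}).\tag{2.9}$$

*Step 4: conclusion.* From $\Delta_{\theta_i}H\ge0$, (2.2) and (2.7), we get
$$\frac1n\sum_{j\ne i}w_{ij}\le D+o(1).$$

For fixed $a>0$, the matrix $w^a_{ij}=(q_{ij}+a)^{-1-s/2}$ is positive semidefinite, being a mixture of Gaussian kernels. By weak convergence, $\frac1n\sum_jw^a_{ij}=D_a+o(1)$, where $D_a\uparrow D$ as $a\downarrow0$. Since $w^a_{ij}\le w_{ij}$, it follows that
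$$\frac1n\sum_{j\ne i}w_{ij}=D+o(1),\qquad\frac1n\sum_{j\ne i}|w_{ij}-w^a_{ij}|\le D-D_a+o(1).$$

Suppose that $n^\vartheta\|u\|\to\infty$ along a subsequence, and put $v=u/\|u\|$. Then (2.9) gives
$$\Big|\kappa v_i+\frac1n\sum_jw^a_{ij}v_j\Big|\le D-D_a+o(1).\tag{2.10}$$
Multiply by $v_i$, average over $i$, and use positive semidefiniteness. As $a$ is arbitrary, we find $\frac1N\sum_iv_i^2\to0$.

Hence $\frac1n\sum_jw^a_{ij}v_j=o(1)$ for each fixed $a$. At an index with $|v_i|=1$, inequality (2.10) now gives $\kappa\le D-D_a$. This is false for small $a$. So $\|u\|=O(n^{-\vartheta})$. ∎

### 2.6. Proof of Theorem 1.5

*Overview.* We show that, given a typical position of the other charges, the modulus of $x_1$ is Gaussian up to a factor $1+o(1)$, far into the tails. Two effects must be excluded. The first is the influence of close neighbors, which (2.2) controls (Step 3). The second is the field created by the radial displacements of the other charges, which is small by cancellation (Step 5).

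Write $x_i=e^{t_i}\theta_i$. The symbols $\mathbb P'$ and $\mathbb E'$ denote conditioning on $x_2,\dots,x_N$. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$, uniformly in the conditioning. Constants depend only on $d,\alpha,\beta$, and $N$ is large.

For $a>0$ and a compactly supported signed measure $\nu$, put
$$g_a(x,y)=\frac1{|x-y|^2+a}=\int_0^\infty e^{-ar}e^{-r|x-y|^2}dr,\qquad[\nu]_a^2=\iint g_a\,d\nu\,d\nu .$$
Gaussian kernels are positive definite. Therefore $[\nu]_a$ is a seminorm that decreases with $a$, and by Cauchy–Schwarz
$$\Big|\int g_a(x,y)\,d\nu(y)\Big|\le a^{-1/2}[\nu]_a .\tag{2.11}$$
When $\nu$ has total mass zero, we also put
$$\|\nu\|^2=-\frac12\iint\log\Big(|x-y|^2+\frac1N\Big)d\nu(x)\,d\nu(y)=\frac12\int_{1/N}^\infty[\nu]_a^2\,da,$$
with associated inner product $\langle\cdot,\cdot\rangle$. For $a\ge2/N$, monotonicity gives $[\nu]_a\le2a^{-1/2}\|\nu\|$.

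**Step 1: a global bound.** Let
$$\tilde K(x,y)=K_0(x-y)-U^\sigma(x)-U^\sigma(y)+\int U^\sigma d\sigma.$$
After adding a constant to $H$, we have
$$H=\sum_{i<j}\tilde K(x_i,x_j)+n\sum_i\zeta(x_i).$$
Since $d\geq4$, the integral $\int|x-y|^{-2}d\sigma(y)$ is bounded in $x$. Together with Lemma 2.1, this gives
$$\tilde K(x,y)\ge\langle\delta_x-\sigma,\delta_y-\sigma\rangle-\frac CN,\qquad\|\delta_x-\sigma\|^2\le C\big(\log N+\zeta(x)\big).\tag{2.12}$$
With $\nu=\sum_i(\delta_{x_i}-\sigma)$, it follows that
$$H\ge\tfrac12\|\nu\|^2+(n-C)\sum_i\zeta(x_i)-CN\log N.$$

Let $\omega$ be the uniform probability measure on the shell $1\le|x|\le1+1/N$. The potential of the uniform measure on the sphere of radius $r$ is $U^\sigma(y/r)-\log r$, and $|y|\,|\nabla U^\sigma(y)|$ is bounded. Hence, uniformly in $y$,
$$\int\tilde K(x,y)\,d\omega(x)=O(1/N),\qquad\int\zeta\,d\omega=O(1/N).\tag{2.13}$$
Jensen's inequality for $\omega^{\otimes N}$ now gives $\int e^{-\beta H}\ge e^{-CN\log N}$. Consequently
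$$\mathbb E\exp\Big(\frac\beta2\|\nu\|^2+\frac{\beta N}2\sum_i\zeta(x_i)\Big)\le e^{CN\log N}.$$
Put $\nu_i=\sum_{j\ne i}(\delta_{x_j}-\sigma)$. By Markov's inequality and (2.12), for a large constant $C_0$ the event
$$\mathcal A_i=\Big\{\|\nu_i\|^2+N\sum_{j\ne i}\zeta(x_j)\le C_0N\log N\Big\}$$
fails with negligible probability. We also set
$$\mathcal A_i(T)=\mathcal A_i\cap\big\{\max_{j\ne i}|t_j|\le T\big\}.$$
These events do not depend on $x_i$.

**Step 2: a crude bound on the thickness.** The conditional density of $x_1$ is proportional to
$$\exp\Big(-\beta n\zeta(x)-\beta\sum_{j\ge2}\tilde K(x,x_j)\Big).$$
By (2.13) and Jensen's inequality, the integral of this function is at least $c/N$. On $\mathcal A_1$, (2.12) and Cauchy–Schwarz give
$$-\sum_{j\ge2}\tilde K(x,x_j)\le\|\delta_x-\sigma\|\,\|\nu_1\|+C\le\frac n2\zeta(x)+C\sqrt N\log N .$$
By Lemma 2.1, we conclude that
$$\mathbb P'\big(|t_1|>N^{-1/5}\big)\le e^{-cN^{3/5}}\quad\text{on }\mathcal A_1.\tag{2.14}$$

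**Step 3: the radial force.** Let $N^{-1/2}\le T\le N^{-1/5}$ and $N^{-1/10}\le a\le1$, and define
$$F_a(\theta)=\sum_{j\ge2}t_j\,g_a(\theta,\theta_j),\qquad\theta\in\mathbb S^{d-1}.$$
We claim that on $\mathcal A_1(T)$, for $|t_1|\le2N^{-1/5}$ with $t_1\notin\{t_2,\dots,t_N\}$,
$$\mathbb E'\Big[\big|\partial_{t_1}H-\kappa nt_1-F_a(\theta_1)\big|\ \Big|\ t_1\Big]\le CN\sqrt a\,(|t_1|+T).\tag{2.15}$$

First, uniformly in $\theta\in\mathbb S^{d-1}$,
$$\sum_{j\ge2}g_a(\theta,\theta_j)=nD+O(N\sqrt a).\tag{2.16}$$
Indeed, each of the following three errors is $O(N\sqrt a)$.

- Replacing $\theta_j$ by $x_j$ costs $O(NTa^{-3/2})$.
- Replacing $\sum_{j\geq2}\delta_{x_j}$ by $n\sigma$ costs at most $2\|\nu_1\|/a$, by (2.11).
- Finally, $D-\int g_a(\theta,\cdot)\,d\sigma=O(\sqrt a)$, because $d-1\ge3$.

Next put
$$Q_j=e^{-t_1-t_j}q_{1j}=|\theta_1-\theta_j|^2+4\sinh^2\frac{t_1-t_j}2.$$
The last term is at most $a$, so $1/Q_j\ge g_a(\theta_1,\theta_j)$. Since $(\rho_1+\rho_j)/q_{1j}\ge2/Q_j$, formula (2.2) gives
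$$\Delta_{\theta_1}H\le(d-3)\Big(nD-\sum_{j\geq2}\frac1{Q_j}\Big).$$
Given $t_1$ and the other charges, $\theta_1$ has a smooth density proportional to $e^{-\beta H}$. By integration by parts on the sphere, the conditional mean of $\Delta_{\theta_1}H$ equals that of $\beta|\nabla_{\theta_1}H|^2$, which is nonnegative. With (2.16) we obtain
$$\mathbb E'\Big[\sum_{j\ge2}\Big|\frac1{Q_j}-g_a(\theta_1,\theta_j)\Big|\ \Big|\ t_1\Big]\le CN\sqrt a.\tag{2.17}$$

By (2.1),
$$\partial_{t_1}H=\frac n2\big(e^{\alpha t_1}-1\big)-\sum_{j\ge2}\frac{\sinh(t_1-t_j)}{Q_j}.$$
Replace $1/Q_j$ by $g_a(\theta_1,\theta_j)$ using (2.17). Then linearize the exponential and the hyperbolic sine, and apply (2.16). Since $\kappa=\alpha/2-D$ and $|t_1|+T\le3\sqrt a$, this proves (2.15).

The conditional density of $t_1$ is $p(t)\propto e^{d\,t}\int e^{-\beta H}d\sigma(\theta_1)$. It is positive and continuous, and it is smooth outside a finite set. From (2.15), on $\mathcal A_1(T)$ and for $|t|\le2N^{-1/5}$,
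$$\big|(\log p)'(t)+\beta\kappa nt\big|\le C\Big(N\sqrt a\,(|t|+T)+\sup|F_a|\Big).\tag{2.18}$$

**Step 4: the thickness is almost $N^{-1/2}$.** Fix $\eta=1/400$ and take $a=N^{-\eta/2}$. On $\mathcal A_1(T)$, Lemma 2.1 gives $\sum_{j\ge2}t_j^2\le C\log N$. Hence
$$\sup|F_a|\le Ca^{-1}\sqrt{N\log N}.$$
With a large constant $C_1$, let
$$T'=C_1\big(N^{-\eta/4}T+N^{-1/2+\eta/2}\sqrt{\log N}\big).$$
By (2.18), $\operatorname{sign}(t)(\log p)'(t)\le-cN|t|$ for $T'\le|t|\le N^{-1/5}$. Comparing $p$ with its translates by $\pm T'$ gives
$$\mathbb P'\big(2T'<|t_1|\le N^{-1/5}\big)\le e^{-cNT'^2}\le e^{-cN^\eta}.$$
Note that $2T'\le\max\{N^{-\eta/5}T,\ N^{-1/2+\eta}\}$.

Start from $T=N^{-1/5}$, which is allowed by (2.14), and iterate a bounded number of times, using exchangeability and a union bound. From now on let
$$T=N^{-1/2+\eta}.$$
We have shown that the event $\Omega=\bigcap_i\mathcal A_i(T)$ fails with negligible probability, and that $\mathbb P'(|t_1|>T)$ is negligible on $\mathcal A_1(T)$.

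**Step 5: cancellation in $F_a$.** Take $a=N^{-1/10}$. By (2.16), $|F_a|\le CNT$ on $\mathcal A_1(T)$.

Let $\chi:\mathbb R\to[0,1]$ equal $1$ on $[-T,T]$, vanish outside $[-2T,2T]$, and satisfy $|\chi'|\le1/T$. Integration by parts in $t_1$ gives
$$\mathbb E\Big[\mathbf 1_{\mathcal A_1(T)}F_a(\theta_1)\big(\chi(t_1)(\beta\partial_{t_1}H-d)-\chi'(t_1)\big)\Big]=0.$$
The term with $\chi'$ is negligible by Step 4. So (2.15) yields
$$\mathbb E\Big[\mathbf 1_{\mathcal A_1(T)}\chi(t_1)\big(\kappa nt_1F_a(\theta_1)+F_a(\theta_1)^2\big)\Big]\le CN^2T^2\sqrt a .$$
Drop the square. Replace $\mathbf 1_{\mathcal A_1(T)}\chi(t_1)$ by $\mathbf 1_\Omega$, at negligible cost. This gives
$$\mathbb E\big[\mathbf 1_\Omega\,t_1F_a(\theta_1)\big]\le CNT^2\sqrt a.$$
Put $\tau=\sum_jt_j\delta_{\theta_j}$. By exchangeability,
$$\mathbb E\big[\mathbf 1_\Omega[\tau]_a^2\big]\le CN^2T^2\sqrt a+NT^2/a\le CN^{1-9/200}.$$
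Thus $[\tau]_a^2\le N^{1-1/25}$ with probability tending to $1$.

Now let $a'=N^{-1/50}$, so that $[\tau]_{a'}\le[\tau]_a$. Define
$$\mathcal G_i=\mathcal A_i(T)\cap\Big\{\sup_\theta\Big|\sum_{j\ne i}t_j\,g_{a'}(\theta,\theta_j)\Big|\le2N^{1/2-1/100}\Big\}.$$
The event $\mathcal G_i$ does not depend on $x_i$. By (2.11), and since $T/a'\le1$, the event $\mathcal G=\bigcap_i\mathcal G_i$ has probability tending to $1$.

**Step 6: conclusion.** On $\mathcal G_1$, apply (2.18) with $a'$ in place of $a$. For $|t|\le T$, the right side is $O(N^{1/2+\eta-1/100})$. Integrating,
$$\log p(t)=\log p(0)-\tfrac12\beta\kappa nt^2+O(N^{-1/200}),\qquad|t|\le T .$$
The mass of $p$ outside $[-T,T]$ is negligible, and so is that of the corresponding Gaussian law. Also $e^t-1=t+O(T^2)$ on this interval, and $NT^3\to0$. Hence, uniformly on $\mathcal G_1$ and over Borel sets $B$,
$$\mathbb P'(Z_1\in B)=(1+o(1))\,\gamma(B)+o(1/N).\tag{2.19}$$
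Assertion (i) follows by induction on $k$.

For (ii), let $W=\#\{j:Z_j\in B_N\}$ and $W_i=\#\{j\ne i:Z_j\in B_N\}$. By (2.19),
$$\mathbb E[W\mathbf 1_{\mathcal G}]\le\lambda+o(1),$$
so the laws of $W$ are tight. For fixed $k\ge1$, we use $\mathbb P(\mathcal G)\to1$, then (2.19), and then $\mathbb P(W\ne W_1)\to0$:
$$\begin{aligned}k\,\mathbb P(W=k)&=\sum_i\mathbb P\big(Z_i\in B_N,\ W_i=k-1,\ \mathcal G_i\big)+o(1)\\&=\lambda\,\mathbb P(W_1=k-1,\ \mathcal G_1)+o(1)\\&=\lambda\,\mathbb P(W=k-1)+o(1).\end{aligned}$$
Every limit law therefore satisfies $k\pi_k=\lambda\pi_{k-1}$, so it is the Poisson law of mean $\lambda$.

Finally, take $B_N=(b_N+u/\sqrt{2\log N},\infty)$, for which $N\gamma(B_N)\to e^{-u}$. This gives the Gumbel limit for the maximum, and $-B_N$ gives it for the minimum. ∎
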